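\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}
\newcommand{\V}{\mathbb{V}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\colim}{\operatorname{colim}}

\title{Barr's Embedding Theorem for\\ Enriched Categories with Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the enriched categories with covers that have a Barr embedding, provided either that the covers are stable under cotensors with a generator or that the base has a small enough dense graph. Embedding and image theorems for regular and isoregular 2-categories follow.
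\end{abstract}

\section{Introduction}

By a theorem of M. Barr \cite{Barr}, a small regular category has a fully faithful regular functor into a presheaf category. M. Makkai \cite{Makkai} described the image for exact categories and gave an infinitary version. D. Chikhladze \cite{Chi} obtained the embedding over a locally finitely presentable base $\V$, assuming that regular epis are stable under all finite cotensors. S. Lack and G. Tendas \cite{LT} need only finite projective cotensors, and they also obtain Makkai's theorem, but their base must be a finitary quasivariety. Neither result reaches the regular 2-categories of J. Bourke and R. Garner \cite{BG}. The base $\Cat$ is not a quasivariety, and functors surjective on objects are not stable under cotensors and need not even be epis.

Our main result, Theorem \ref{main}, is a necessary and sufficient condition for a $\V$-category with a class of covers to have a Barr embedding. It holds under either of two hypotheses. The first is stability under cotensors with some regular generator. It contains the embedding theorems of \cite{Chi} and \cite{LT}, and gives Makkai's theorem over an arbitrary locally presentable base (Theorem \ref{regular}). The second concerns the base alone and requires no stability under cotensors. It holds in the finitary case for $\Cat$, and at all large arities for every locally presentable base. Example \ref{counter} shows that the theorem fails if both hypotheses are dropped.

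We deduce presheaf embeddings for all three notions of regular 2-category in \cite{BG}, where the embeddings provided by \cite{GL} take values in 2-toposes. We also prove the analogues of Barr's and Makkai's theorems for isoregular 2-categories, which N. Gambino and G. Tendas leave open in \cite{GT}.

The proof identifies sheaves with functors on the category of models (Theorem \ref{sheaves}). For $\V=\mathrm{Set}$ and finitary regular theories this is due to H. Forssell \cite{Forssell}. Resolutions by weak reflections come from \cite{Barr} and \cite{LT}, and we follow these papers in the stable case. The new step is the second case of Proposition \ref{key}, where weak reflections have no enriched universal property.

\section{Covers and models}

We fix a regular cardinal $\lambda$; the finitary case is $\lambda=\omega$. The base $\V$ is symmetric monoidal closed and locally $\lambda$-presentable, and its $\lambda$-presentable objects include $I$ and are closed under $\otimes$. We write $\V_\lambda$ for these objects and $|X|$ for $\V_0(I,X)$. A functor is \emph{$\lambda$-ary} if it preserves $\lambda$-filtered colimits. Other terminology follows \cite{KellyBook}.

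Let $\CC$ be a small $\V$-category with $\lambda$-small limits, that is, with $\lambda$-small conical limits and cotensors by $\V_\lambda$. Let $\LL$ consist of the $\V$-functors $\CC\to\V$ preserving these limits, and let $Y:\CC^{op}\to\LL$ be the Yoneda embedding. The following facts are from G.M. Kelly \cite{Kelly}, with $\lambda$ in place of $\omega$.

\begin{proposition}\label{facts}
\begin{enumerate}
\item[(1)] $\LL$ is complete and cocomplete, with limits and $\lambda$-filtered colimits pointwise, and $\LL_0$ is locally $\lambda$-presentable.
\item[(2)] Each $F\in\LL$ is the $\lambda$-filtered colimit of the objects $YA$, indexed by the pairs $(A,a)$ with $a\in|FA|$. Hence $\Phi*F=\colim_{(A,a)}\Phi A$ for every presheaf $\Phi:\CC^{op}\to\V$.
\item[(3)] A $\V$-functor $U:\LL\to\V$ is $\lambda$-ary iff the canonical maps $(UY)*F\to UF$ are invertible.
\end{enumerate}
\end{proposition}

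\begin{definition}
A \emph{coverage} on $\CC$ is a class $J$ of morphisms, called \emph{covers}, which contains the isomorphisms and is closed under composition, pullback, and limits of continuous inverse chains of length less than $\lambda$. A \emph{model} is an $M\in\LL$ such that $|Me|$ is surjective for every cover $e$.
\end{definition}

For each $M\in\LL$, the morphisms $e$ with $|Me|$ surjective form a coverage. So any class of morphisms has the same models as the coverage it generates. We fix $J$ and write $\MM$ for the full subcategory of $\LL$ on the models. It is closed under products and $\lambda$-filtered colimits.

\begin{definition}
A map of presheaves $\tau:\Phi\to\Psi$ is a \emph{local isomorphism} if the following hold for all $A\in\CC$ and $X\in\V_\lambda$.
\begin{enumerate}
\item[(1)] Every $X\to\Psi A$ lifts along $\tau$ after restriction along some cover of $A$.
\item[(2)] Two maps $X\to\Phi A$ identified by $\tau$ agree after restriction along some cover of $A$.
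\end{enumerate}
A presheaf $\Theta$ is a \emph{sheaf} if $[\CC^{op},\V](\tau,\Theta)$ is invertible for every local isomorphism $\tau$. The coverage is \emph{subcanonical} if the representables are sheaves.
\end{definition}

The next lemma is a form of the fat small object argument \cite{MRV}.

\begin{lemma}\label{generic}
For each $A\in\CC$ there is a $\lambda$-directed inverse system of covers $(A_S)$, with $A$ at the least index, such that $K_A=\colim_S YA_S$ is a model and $\LL_0(K_A,M)\to|MA_S|$ is surjective for every $S$ and every model $M$.
\end{lemma}

\begin{proof}
We define cells, stages and the objects $A_S$ by simultaneous recursion. A \emph{cell} $c$ consists of a stage $S_c$, a cover $e_c:B_c\to B'_c$ and a morphism $f_c:A_{S_c}\to B'_c$. A \emph{stage} is a set $S$ of fewer than $\lambda$ cells with $S_c\subseteq S$ for all $c\in S$. The object $A_S$ is the $\lambda$-small limit whose generalized elements are the families $(a,(b_c)_{c\in S})$, with $a$ in $A$ and $b_c$ in $B_c$, such that
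\[ e_cb_c=f_c(a,(b_d)_{d\in S_c})\qquad(c\in S). \]
Since $\lambda$ is regular, every cell appears before step $\lambda$ of the recursion, so the cells form a set. The stages are $\lambda$-directed by inclusion, and $A_\emptyset=A$. Given $S\subseteq S'$, adjoin the missing cells one at a time, in order of appearance. Each step is a pullback of some $e_c$, so $A_{S'}\to A_S$ is a cover.

An element of $|K_AB'|$ is represented by some $f:A_S\to B'$. It lifts along a cover $e:B\to B'$ at the stage $S\cup\{(S,e,f)\}$. Thus $K_A$ is a model. An element of $|MA_S|$ is a family as above with values in $M$. If $M$ is a model, the family extends to all cells by recursion, and this gives a map $K_A\to M$.
\end{proof}

\begin{lemma}\label{local}
A map $\tau$ is a local isomorphism iff $\tau*M$ is invertible for every model $M$.
\end{lemma}

\begin{proof}
For $X\in\V_\lambda$ we have $\V_0(X,\Phi*M)=\colim_{(A,a)}\V_0(X,\Phi A)$. In a model, $a$ lifts along every cover of $A$. So a local isomorphism induces a bijection on these colimits for each $X$, and $\tau*M$ is invertible. For the converse use $\V_0(X,\Phi*K_A)=\colim_S\V_0(X,\Phi A_S)$.
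\end{proof}

\begin{lemma}\label{weak}
There are a $\lambda$-ary ordinary functor $W:\LL_0\to\LL_0$ and a natural map $F\to WF$ such that $WF$ is a model and every map from $F$ to a model factors through $WF$.
\end{lemma}

\begin{proof}
Push out the coproduct of the maps $|FA|\cdot Ye$, over all covers $e:B\to A$, along the evaluation into $F$. Iterate $\lambda$ times. This is the small object argument, and it gives the two stated properties. Each step is a colimit of $\lambda$-ary functors of $F$, so $W$ is $\lambda$-ary.
\end{proof}

There are arbitrarily large regular $\kappa\geq\lambda$ for which $W$ preserves $\kappa$-presentable objects \cite[2.19]{AR}. For such $\kappa$, let $\TT_\kappa$ be a skeleton of the models that are $\kappa$-presentable in $\LL_0$. It is small.

\begin{lemma}\label{small}
Every model is a $\kappa$-filtered colimit of objects of $\TT_\kappa$. A $\V$-functor $\MM\to\V$ preserving $\kappa$-filtered colimits is the left Kan extension of its restriction to $\TT_\kappa$.
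\end{lemma}

\begin{proof}
A map from a $\kappa$-presentable $F$ to a model $M$ factors through $WF$. So $\TT_\kappa$ gives a final subdiagram of the canonical $\kappa$-filtered diagram for $M$. Its colimit is preserved by the given functor and by each $\LL(T,-)$ with $T\in\TT_\kappa$. The second claim follows from the colimit formula for the Kan extension.
\end{proof}

In particular the hom-objects $[\MM,\V](\LL(F,-),H)$ exist, and the $\lambda$-ary $\V$-functors $\MM\to\V$ form a $\V$-category $\HH$. We fix one $\TT=\TT_\kappa$. Restriction $\HH\to[\TT,\V]$ is then fully faithful. The evaluation functor $\ev:\CC\to\HH$, given by $(\ev A)M=MA$, preserves $\lambda$-small limits.

A set $\G\subseteq\V_\lambda$ is a \emph{regular generator} if $\coprod_{G\to X}G\to X$ is a regular epi for every $X$. A map $f$ is \emph{$\G$-surjective} if $\V_0(G,f)$ is surjective for all $G\in\G$. Such an $f$ is a regular epi, because a regular epi factors through it and all its pullbacks are epis. These are our two hypotheses.

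\begin{enumerate}
\item[(S)] There is a regular generator $\G$ such that $M^G$ is a model for every model $M$ and every $G\in\G$.
\item[(D)] There is a graph in $\V_\lambda$, with fewer than $\lambda$ vertices and edges, which is \emph{dense}: morphisms $X\to X'$ correspond bijectively to families of functions $\V_0(P,X)\to\V_0(P,X')$, indexed by the vertices $P$, that commute with the action of the edges.
\end{enumerate}

Condition (S) holds if covers are stable under cotensors with $\G$. Condition (D) does not mention $\CC$ or $J$. For $\lambda=\omega$ it holds in $\Cat$, using $[0],[1],[2]$ with their faces and degeneracies, and similarly in posets and reflexive graphs. Any locally presentable closed $\V$ satisfies our standing assumptions and (D) for all sufficiently large $\lambda$: take a small dense subcategory as the graph.

\section{Embedding theorem}

\begin{proposition}\label{key}
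Assume (S) or (D), and let $H\in\HH$. Then the $\V$-functor
\[ \widehat H:\LL\to\V,\qquad \widehat HF=[\MM,\V](\LL(F,-),H) \]
is $\lambda$-ary.
\end{proposition}

\begin{proof}
Let $N(F,H)$ be the set of $\V$-natural maps $\LL(F,-)\to H$. For $X\in\V_\lambda$ we have $\V_0(X,\widehat HF)=N(F,H^X)$, and $H^X\in\HH$. So it suffices to show that $N(-,H)$ is $\lambda$-ary for every $H\in\HH$.

Put $W'F=W(WF+_FWF)$. For a model $M$, consider
\begin{equation}\label{res}
\LL_0(W'F,M)\rightrightarrows\LL_0(WF,M)\to\LL_0(F,M).
\end{equation}
By Lemma \ref{weak}, the map on the right is surjective and the parallel pair maps onto its kernel pair.

Assume (S). Apply this to the models $M^G$. The map $\LL(WF,M)\to\LL(F,M)$ is then $\G$-surjective, and so is the map from $\LL(W'F,M)$ to its kernel pair. Thus (\ref{res}) remains a coequalizer with $\LL$ in place of $\LL_0$. By Yoneda, $N(F,H)$ is the equalizer of $|HWF|\rightrightarrows|HW'F|$, which is $\lambda$-ary in $F$.

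Assume (D). We first treat ordinary naturality. For a $\lambda$-ary functor $h:\MM_0\to\mathrm{Set}$, the coequalizer (\ref{res}) shows that $\mathrm{Nat}(\LL_0(F,-),h)$ is the equalizer of $hWF\rightrightarrows hW'F$. So it is $\lambda$-ary in $F$. Let $N_0(F)$ be the set of ordinary natural maps $\LL(F,-)\to H$ between functors $\MM_0\to\V_0$, and put $h_P=\V_0(P,H-)$. By density, $N_0(F)$ is the equalizer of a pair
\[ \prod_P\mathrm{Nat}(\LL_0(P\cdot F,-),h_P)\rightrightarrows\prod_{P\to P'}\mathrm{Nat}(\LL_0(P'\cdot F,-),h_P), \]
with products indexed by the vertices and the edges. These products are $\lambda$-small, so $N_0$ is $\lambda$-ary.

An element $\alpha\in N_0(F)$ is $\V$-natural iff, for all models $M,M'$, two maps
\[ l_\alpha,r_\alpha:\LL(M,M')\otimes\LL(F,M)\to HM' \]
agree. Here $l_\alpha$ composes and then applies $\alpha$, while $r_\alpha$ applies $\alpha$ and then the action of $H$. The vertices generate $\V_0$, and $\otimes$ preserves colimits in each variable. So equality can be tested on the maps $f\otimes x$, where $f:Q\to\LL(M,M')$ and $x:P\to\LL(F,M)$ have vertices as domains.

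For fixed $P,Q$ put
\[ M_F=W(P\cdot F),\qquad M'_F=W(Q\cdot M_F), \]
with the canonical maps $x_F:P\to\LL(F,M_F)$ and $f_F:Q\to\LL(M_F,M'_F)$. Given $x$ and $f$, Lemma \ref{weak} provides $u:M_F\to M$ with $x=ux_F$, and then $v:M'_F\to M'$ with $fu=vf_F$. Ordinary naturality of $\alpha$ in $u$ and $v$ gives
\begin{equation}\label{univ}
l_\alpha(f\otimes x)=Hv\circ l_\alpha(f_F\otimes x_F),\qquad
r_\alpha(f\otimes x)=Hv\circ r_\alpha(f_F\otimes x_F).
\end{equation}
Hence the single pair $(f_F,x_F)$ suffices for each $P,Q$. Consequently $N(F,H)$ is the equalizer of two functions
\[ N_0(F)\rightrightarrows\prod_{P,Q}\V_0(Q\otimes P,HM'_F). \]
They are natural in $F$: for $g:F\to F'$, apply (\ref{univ}) to $f=f_{F'}$ and $x=x_{F'}g$, with $u=W(P\cdot g)$ and $v=W(Q\cdot u)$. The right side is $\lambda$-ary in $F$, since $Q\otimes P$ is $\lambda$-presentable and the product is $\lambda$-small. Therefore $N(-,H)$ is $\lambda$-ary.
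\end{proof}

\begin{theorem}\label{sheaves}
Assume (S) or (D). The functor $[\CC^{op},\V]\to\HH$ taking $\Phi$ to $\Phi*-$ preserves $\lambda$-small limits and has a fully faithful right adjoint. This right adjoint identifies $\HH$ with the $\V$-category of sheaves.
\end{theorem}

\begin{proof}
Preservation of limits follows from Proposition \ref{facts}(2). The right adjoint takes $H$ to $\HH(\ev-,H)=\widehat HY$. Its counit at a model $M$ is the canonical map
\[ (\widehat HY)*M\to\widehat HM\cong HM, \]
which is invertible by Propositions \ref{key} and \ref{facts}(3). A reflective subcategory consists of the objects orthogonal to all maps inverted by the reflection. By Lemma \ref{local} these maps are the local isomorphisms.
\end{proof}

We record two consequences. The first holds because the counit is invertible, and the second because the unit $\CC(-,Z)\to\HH(\ev-,\ev Z)$ is a local isomorphism.
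\begin{enumerate}
\item[(a)] Each element of $|HM|$ is in the image of $|q_M|$ for some $q:\ev A\to H$.
\item[(b)] For each $\alpha:\ev A\to\ev Z$ there are a cover $e:B\to A$ and a map $q:B\to Z$ with $\alpha\circ\ev e=\ev q$.
\end{enumerate}

\begin{theorem}\label{main}
Let $\CC$ be a small $\V$-category with $\lambda$-small limits and a coverage $J$. Assume (S) or (D). The following are equivalent.
\begin{enumerate}
\item[(1)] $J$ is subcanonical.
\item[(2)] The evaluation functor $\CC\to[\TT,\V]$ is fully faithful.
\item[(3)] There are a small $\V$-category $\TT'$ and a fully faithful $E:\CC\to[\TT',\V]$ preserving $\lambda$-small limits, such that $|(Ee)_t|$ is surjective for every cover $e$ and every $t\in\TT'$.
\end{enumerate}
Under (S) they are also equivalent to:
\begin{enumerate}
\item[(4)] Every cover is a regular epi in $\CC_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{sheaves}, $\CC(-,Z)$ is a sheaf iff the unit $\CC(-,Z)\to\HH(\ev-,\ev Z)$ is invertible. So (1) and (2) are equivalent, and (2) clearly implies (3).

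Assume (3), and let $\tau$ be a local isomorphism. Each $(E-)(t)$ is a model, so $\tau*E$ is invertible by Lemma \ref{local}. Since $E$ is fully faithful,
\[ [\CC^{op},\V](\tau,\CC(-,Z))\cong[\TT',\V](\tau*E,EZ). \]
This gives (1).

Now assume (S). For a cover $e$, the map $\ev e$ is pointwise $\G$-surjective, so it is the coequalizer of its kernel pair. Thus (2) implies (4). It also follows that $\V_0(X,\HH(\ev-,\ev Z))$ is an ordinary sheaf on $(\CC_0,J)$ for each $X\in\V_\lambda$. If (4) holds, so is $\V_0(X,\CC(-,Z))=\CC_0(-,Z^X)$. The unit induces a locally bijective map between these ordinary sheaves, hence a bijection. This gives (2).
\end{proof}

\begin{example}\label{counter}
Without (S) and (D), condition (1) does not imply (3), even for $\lambda=\omega$ and $\V$ the $\mathbb Z$-graded sets with the convolution tensor product.
\end{example}

\begin{proof}
Give $\mathbb Z$ the cofinite topology, and let $\sigma$ be the shift on sheaves, $(\sigma F)(U)=F(U+1)$. Sheaves on this space form a complete and cocomplete $\V$-category, in which the maps $F\to F'$ of degree $n$ are the maps $F\to\sigma^nF'$. Let $B$ be the sheaf whose sections over $U$ are the finite subsets of $U$. Let $\CC$ be a small full subcategory containing $B$ and the open sets, and closed under finite limits and all $\sigma^n$. Let $J$ consist of the maps surjective on the stalk at $0$.

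The $\V$-functor taking a sheaf to the graded set of its stalks is cocontinuous and conservative, and it restricts to a model. By Lemma \ref{local}, taking weighted colimits of the inclusion of $\CC$ therefore inverts local isomorphisms. As in the last proof, $J$ is subcanonical.

Suppose $E$ is as in (3). The functors $N_{t,n}(F)=(EF)(t)_n$ from $\CC_0$ to sets preserve finite limits. If an open set $U$ contains $n$, then $\sigma^nU\to1$ is a cover, so $N_{t,n}(U)=1$. A map $t\to t'$ of degree $k$ induces a natural map $N_{t,n}\to N_{t',n+k}$. If $k\neq0$, it follows that $N_{t',n+k}$ takes the value $1$ on the complement of $n$ and on the complement of $n+k$. It therefore identifies the global sections $\{n\}$ and $\{n+k\}$ of $B$. Hence the elements $N_{t,n}(\{n\})$ define a $\V$-natural map $E1\to EB$.

This map must be $Es$ for a finite set $s\subseteq\mathbb Z$. Choose $n\notin s$ and put $U=\mathbb Z\setminus\{n\}$. The equalizer of $s$ and $\{n\}$ is contained in $U$, so $N_{t,n}(U)=1$ for all $t$. Also $N_{t,m}(U)=1$ for $m\neq n$. Thus $E$ inverts $U\to1$, a contradiction.
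\end{proof}

\section{Regular categories}

The following argument is familiar from proofs of Makkai's theorem.

\begin{lemma}\label{cover}
Assume (S) or (D). If $H\in\HH$ preserves products, there is a map $q:\ev A\to H$ with every $|q_M|$ surjective.
\end{lemma}

\begin{proof}
There is only a set of maps $q:\ev A\to H$. Suppose that each of them misses some $x_q\in|HM_q|$. By (a), the element $(x_q)$ of $|H(\prod_qM_q)|$ is in the image of some $q'$. Projecting to $M_{q'}$ gives a contradiction.
\end{proof}

\begin{theorem}\label{regular}
Let $\G$ be a regular generator. Suppose that $\CC_0$ is regular, and that its regular epis form a coverage stable under cotensors with $\G$. Let $\mathbb R\subseteq\LL$ consist of the functors taking regular epis to $\G$-surjections. Then there is a small $\TT\subseteq\mathbb R$ such that $\ev:\CC\to[\TT,\V]$ is fully faithful and preserves $\lambda$-small limits and regular epis.

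If $\CC_0$ is exact, then $\ev$ identifies $\CC$ with the $\V$-functors $\mathbb R\to\V$ that preserve $\lambda$-filtered colimits, products and cotensors with $\G$.
\end{theorem}

\begin{proof}
Let $J$ be generated by the maps $e^G$, with $e$ a regular epi and $G\in\G$. Then $\MM=\mathbb R$, and (S) holds because $M^G(e)\cong M(e^G)$. Covers are regular epis, so Theorem \ref{main} gives the embedding.

Each $\ev A$ preserves the listed limits and colimits. Suppose that $H$ does too, and take $q:\ev A\to H$ from Lemma \ref{cover}. Since $q_{M^G}\cong(q_M)^G$, the map $q$ is pointwise $\G$-surjective. Its kernel pair $R'$ has the same preservation properties, so there is a pointwise $\G$-surjection $\ev B\to R'$. The composite $\ev B\to\ev(A\times A)$ comes from a map of $\CC$. Let $R$ be the image of that map. Uniqueness of regular epi--mono factorizations gives $R'\cong\ev R$, so $R$ is an equivalence relation on $A$. By exactness it is the kernel pair of a regular epi $A\to Q$. Now $H$ and $\ev Q$ are both coequalizers of $R'$.
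\end{proof}

For $\lambda=\omega$, the regular epis of a regular category always form a coverage. Taking $\G=\V_\omega$ recovers the main theorem of \cite{Chi} and adds an image theorem to it. Taking the finite projectives of a quasivariety recovers the embedding and image theorems of \cite{LT}.

\section{Regular 2-categories}

Now let $\V=\Cat$, so that (D) holds for every $\lambda$. Models take covers to functors surjective on objects. A \emph{full mono} is a representably fully faithful mono.

We use a form of descent that goes back to R. Street \cite{Street}. Let $e:B\to A$ have comma object $d_0,d_1:e/e\to B$. A \emph{descent datum} in $Z$ is a map $q:B\to Z$ with a 2-cell $\theta:qd_0\Rightarrow qd_1$ satisfying the conditions below. For $u,v:D\to B$ and $\varphi:eu\Rightarrow ev$, write $\theta(\varphi):qu\Rightarrow qv$ for the induced 2-cell. We require that
\[ \theta(\psi\varphi)=\theta(\psi)\theta(\varphi),\qquad\theta(e\gamma)=q\gamma, \]
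and that $\theta(\varphi)$ is an identity whenever $\varphi$ is. These conditions are equations between cells on finite limits built from $e$. Morphisms of descent data are the 2-cells $q\Rightarrow q'$ commuting with $\theta$ and $\theta'$.

We call $e$ \emph{effective} if, for every $Z$, it induces an isomorphism from $\CC(A,Z)$ to the category of descent data. In a presheaf 2-category, a map pointwise surjective on objects is effective.

\begin{theorem}\label{two}
A coverage on a 2-category satisfies the conditions of Theorem \ref{main} iff every cover is effective.
\end{theorem}

\begin{proof}
A fully faithful 2-functor preserving finite limits reflects effectiveness. So the condition is necessary. Suppose conversely that covers are effective.

We first show that $\ev$ is conservative. Let $\ev$ invert $m:X\to Z$. By Lemma \ref{local} there is a cover $e$ of $Z$ of the form $mq$. If $m$ is a full mono, the comma 2-cell of $e$ lifts through $m$ and makes $q$ a descent datum. The induced $f:Z\to X$ satisfies $mf=1$, because both sides induce the same datum. So $m$ is invertible. If $m$ is only a mono, then $X^{[1]}\to m/m$ is a full mono inverted by $\ev$, hence invertible. So $m$ is a full mono, and is again invertible. For general $m$, the diagonal $X\to X\times_ZX$ is a mono inverted by $\ev$, so $m$ is a mono. Applying conservativity to equalizers and equifiers shows that $\ev$ is faithful on 1-cells and on 2-cells.

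Let $f,g:A\to Z$ and $\beta:\ev f\Rightarrow\ev g$. Regard $\beta$ as a map $\ev A\to\ev(Z^{[1]})$. By (b) and faithfulness, there are a cover $e$ and a 2-cell $\beta':fe\Rightarrow ge$ with $\ev\beta'=\beta\ev e$. Faithfulness shows that $\beta'$ is a morphism of descent data, so $\beta'=\beta_0e$ for some $\beta_0:f\Rightarrow g$. Since $\ev e$ is pointwise surjective on objects, $\ev\beta_0=\beta$.

Finally let $\alpha:\ev A\to\ev Z$, and take $e$ and $q$ as in (b). The descent datum that $\alpha$ induces for $\ev e$ has the form $(\ev q,\ev\theta)$, by the last paragraph. By faithfulness $(q,\theta)$ is a descent datum, so it is induced by some $f:A\to Z$. Since $\ev e$ is effective, $\ev f=\alpha$.
\end{proof}

From now on $\lambda=\omega$. Bourke and Garner \cite{BG} attach kernels, quotients and a notion of regularity to each of three factorization systems on $\Cat$:
\begin{enumerate}
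\item[(i)] surjective on objects, followed by a full mono;
\item[(ii)] bijective on objects, followed by fully faithful;
\item[(iii)] bijective on objects and full, followed by faithful.
\end{enumerate}
In $\Cat$, the first factor of a functor is the quotient of its kernel. We use the embedding theorem of \cite{GL} in the following form. A small regular 2-category is equivalent to a full subcategory of a 2-topos, closed under finite limits and quotients of kernels. Here a 2-topos is a reflective subcategory of a presheaf 2-category whose reflection preserves finite limits.

\begin{theorem}\label{BG}
A small 2-category which is regular for (i), (ii) or (iii) has a fully faithful 2-functor into $[\TT,\Cat]$, with $\TT$ small, preserving finite limits and the corresponding quotients of kernels.
\end{theorem}

\begin{proof}
Embed $\CC$ in a 2-topos $\mathbb E$, with reflection $a:\mathbb P\to\mathbb E$ from a presheaf 2-category. Call a map of $\mathbb E$ \emph{dense} if it is left orthogonal to the full monos of $\mathbb E$. Dense maps compose, and $ap$ is dense whenever $p$ is pointwise surjective on objects.

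Factor a map $e$ of $\mathbb E$ as $mp$ in $\mathbb P$, using (i) pointwise. Then $e$ is dense iff $am$ is invertible. Since the factorization is stable under pullback, so are dense maps. A dense $e$ is also effective. Indeed $p$ is effective, it has the same descent data as $e$, and $\mathbb P(m,Z)$ is invertible for $Z\in\mathbb E$. So the dense maps of $\CC$ form a coverage to which Theorem \ref{two} applies.

It remains to check quotients. A functor $p:B\to A$ is bijective on objects iff $p$ and its diagonal $B\to B\times_AB$ are surjective on objects. It is full iff $B^{[1]}\to p/p$ is surjective on objects. Given $f$ in $\CC$, write $f=mp$ in $\mathbb P$ for the system in question. The quotient of the kernel of $f$ in $\CC$ is $ap$, and $f=am\circ ap$. The one, two or three maps that express membership of $p$ in the left class are taken by $a$ to covers. So $\ev(ap)$ is pointwise in the left class. The right class is defined by finite limits, so $\ev(am)$ is pointwise in the right class. Hence $\ev(ap)$ is the quotient of the kernel of $\ev f$.
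\end{proof}

For system (i), the covers in this proof are exactly the quotient maps, and the models are the regular 2-functors. The kernel of a map is built by finite limits from its domain, its comma object and its kernel pair. In an \emph{exact} 2-category \cite{BG}, every congruence is the kernel of its quotient. A diagram is a congruence as soon as every representable takes it to a kernel in $\Cat$.

\begin{theorem}
If $\CC$ is exact for (i), then $\ev$ identifies $\CC$ with the 2-functors $\MM\to\Cat$ preserving filtered colimits and products.
\end{theorem}

\begin{proof}
These 2-functors include each $\ev A$ and are closed under finite limits. Let $H$ be one of them, and take $q:\ev A\to H$ from Lemma \ref{cover}. If the comma object and kernel pair of $q$ lie in $\CC$, then so does $H$. For the kernel of $q$ is then a congruence in $\CC$, and $H$ and the evaluation of its quotient are quotients of the same kernel.

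We now proceed in three steps. If $H$ has a full mono into some $\ev D$, it is the evaluation of the image of the resulting map $u:A\to D$. If $H$ has a pointwise faithful map into $\ev D$, then the comma object and kernel pair of $q$ have full monos into those of $\ev u$. They lie in $\CC$ by the first step, and hence so does $H$. For general $H$, the comma object and kernel pair of $q$ have faithful maps into $\ev(A\times A)$, and the second step applies to them.
\end{proof}

A 2-category is \emph{isoregular} \cite{GT} if it has finite limits, every kernel pair with fully faithful projections has a fully faithful coequalizer, and fully faithful regular epis are stable under pullback. It is shown there that a map whose kernel pair has fully faithful projections factors as a fully faithful regular epi followed by a mono.

We take the fully faithful regular epis as covers. They compose, since pullback-stable regular epis do. The models are the 2-functors preserving finite limits and taking covers to surjective equivalences. Flexible limits in $\Cat$ preserve surjective equivalences \cite[\S9]{LR}. So $\MM$ is closed under flexible limits, and in particular (S) holds.

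We need the following case of the weak adjoint functor theorem of \cite{BLV}. If a 2-category has flexible limits, and a $\Cat$-valued 2-functor on it preserves them and satisfies the solution set condition, then this 2-functor receives a pointwise surjective equivalence from a representable. It is used in a related way in \cite{LT2}. The work below consists in replacing the representing model by an object of $\CC$.

\begin{proposition}\label{flex}
Let $\CC$ be isoregular and let $H\in\HH$ preserve flexible limits. Then there is a pointwise surjective equivalence $\ev B\to H$ for some $B\in\CC$.
\end{proposition}

\begin{proof}
Lemma \ref{small} gives the solution set condition. So there are a model $K$ and an object $y\in HK$ inducing a pointwise surjective equivalence $\rho:\LL(K,-)\to H$. Take $q:\ev A\to H$ from Lemma \ref{cover}. Put $P=K_A$, and let $x\in HP$ be the image under $q$ of the canonical object of $PA$. By Lemma \ref{generic}, every object of every $HM$ is $(Hz)x$ for some $z:P\to M$.

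Choose $k:K\to P$ and $j:P\to K$ with $(Hk)y=x$ and $(Hj)x=y$. There is an isomorphism $\nu:jk\Rightarrow1$ with $\rho\nu$ an identity. Put $t=kj$ and $\mu=k\nu j:tt\Rightarrow t$. Then $(Ht)x=x$, and $(H\mu)_x$ is an identity.

For a model $M$, let $X(M)$ be the category of pairs $(z,\theta)$, where $z:P\to M$ and $\theta:zt\Rightarrow z$ is invertible with $\theta t=z\mu$. Its morphisms are the 2-cells $\gamma:z\Rightarrow z'$ with $\gamma\circ\theta=\theta'\circ\gamma t$. The equation $\theta t=z\mu$ holds iff $(H\theta)_x$ is an identity. In one direction, apply $H$ and evaluate at $x$. In the other, faithfulness of $\rho$ gives $\theta k=zk\nu$.

The functor $X(M)\to HM$ taking $(z,\theta)$ to $(Hz)x$ is a surjective equivalence. It is surjective on objects because $(zt,z\mu)$ lies over $(Hz)x$. Given $\varphi:(Hz)x\to(Hz')x$, let $\delta:zk\Rightarrow z'k$ be the unique 2-cell with $\rho\delta=\varphi$. A morphism $\gamma$ over $\varphi$ must have $\gamma k=\delta$, so $\gamma=\theta'\circ\delta j\circ\theta^{-1}$. Conversely this $\gamma$ lies over $\varphi$. Hence $\gamma t=\delta j$, and $\gamma$ is a morphism.

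We now approximate $t$ and $\mu$ in $\CC$. The covers in the system $(A_S)$ are fully faithful, so by Lemma \ref{generic} each restriction $\LL(P,M)\to MA_S$ is a surjective equivalence. Since $P$ is a filtered colimit, we can choose successive stages $A_0=A$, $A_1$, $A_2$, with coprojections $\iota_i:YA_i\to P$ and transition map $\pi:A_2\to A_1$, together with
\[ t_0:A_1\to A_0,\qquad t_1:A_2\to A_1,\qquad \mu_0:t_0t_1\Rightarrow t_0\pi, \]
such that
\[ t\iota_0=\iota_1Yt_0,\qquad t\iota_1=\iota_2Yt_1,\qquad\mu\iota_0=\iota_2Y\mu_0. \]
Let $B$ be the finite limit in $\CC$ consisting of $u$ in $A_2$ and an invertible $\eta:t_1u\Rightarrow\pi u$ with $t_0\eta=\mu_0u$.

The assignment $(z,\theta)\mapsto(z\iota_2,\theta\iota_1)$ is a surjective equivalence $X(M)\to MB$. Indeed $u$ lifts along $\iota_2$, the 2-cell $\eta$ then lifts uniquely along $\iota_1$, and the equation $\theta t=z\mu$ can be checked along $\iota_0$. Morphisms lift uniquely in the same way. The composite
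\[ X(M)\to MB\to MA\xrightarrow{q_M}HM \]
is the surjective equivalence found above. So $MB\to HM$ is a surjective equivalence too, and it is a component of a 2-natural map.
\end{proof}

\begin{theorem}
Let $\CC$ be a small isoregular 2-category.
\begin{enumerate}
\item[(1)] The evaluation $\CC\to[\TT,\Cat]$ is fully faithful and preserves finite limits and fully faithful regular epis.
\item[(2)] A 2-functor $\MM\to\Cat$ preserves filtered colimits and flexible limits iff it is the pointwise quotient of $\ev R\rightrightarrows\ev A$, for an equivalence relation $R$ in $\CC$ with fully faithful projections.
\item[(3)] The evaluation is an equivalence onto these 2-functors iff every such relation is a kernel pair in $\CC$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from condition (4) of Theorem \ref{main}.

Let $H$ preserve filtered colimits and flexible limits. Proposition \ref{flex} gives a pointwise surjective equivalence $\ev A\to H$. Its kernel pair $R'$ has the same preservation properties, so there is another one, $\ev B\to R'$. By (1), the composite $\ev B\to\ev(A\times A)$ comes from a map of $\CC$, and the kernel pair of that map has fully faithful projections. Factor it as a cover followed by a mono $R\to A\times A$. Then $\ev R\cong R'$, so $R$ is a relation of the stated kind, with quotient $H$.

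Conversely, in $\Cat$ an equivalence relation with fully faithful projections is the kernel pair of its quotient, and the quotient map is a surjective equivalence. The quotient is formed by taking classes of objects and of arrows. Flexible limits preserve kernel pairs and surjective equivalences, so they preserve these quotients. Filtered colimits commute with all quotients. This proves (2).

If $R$ is a kernel pair, it is the kernel pair of a cover $A\to Q$, and the quotient of $\ev R$ is $\ev Q$. If the quotient of $\ev R$ is some $\ev Q$, then by (1) the relation $R$ is the kernel pair of the resulting map $A\to Q$. This proves (3).
\end{proof}

\end{document}
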